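\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Griff}{\mathrm{Griff}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Lawson homology of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{center}{\bf Abstract}\end{center}

For all $p\geq1$ and $2p\leq k<n$ we construct a smooth hypersurface
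$X\subset\PP^{n+1}$ whose Lawson homology $L_pH_k(X)$ has infinite rank.
This is the whole range in which infinite rank is expected to be
possible. In particular, the Griffiths group $\Griff_p(X)$ of a smooth
hypersurface can have infinite rank for every $1\leq p<n/2$. The classes
are detected by holomorphic forms on Chow varieties, obtained from
syzygies and from derivations of the field $\CC$. In a separate section
we prove that, for a very general hypersurface of degree between $n+2$
and $2n-2$, the vanishing homology of the variety of lines embeds in the
Lawson homology of one-cycles.

\section{Introduction}

We work with complex varieties. Let $\cZ_p(X)$ be the topological group
of $p$-cycles on a projective variety $X$. Its homotopy groups
$$L_pH_k(X)=\pi_{k-2p}(\cZ_p(X)),\qquad k\geq 2p\geq0,$$
form the \textbf{Lawson homology} of $X$ (\cite{La}, \cite{Fr}). We write
$L_pH_k(X)_{hom}$ for the kernel of the \textbf{cycle class map}
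$\Phi_{p,k}:L_pH_k(X)\to H_k(X)$ of \cite{FM}. When $k=2p$, this kernel
is the \textbf{Griffiths group} $\Griff_p(X)$ of homologically trivial
$p$-cycles modulo algebraic equivalence. A subscript $\QQ$ denotes the
tensor product with $\QQ$.

Hu \cite{Hu1} proved that the groups $L_1H_k(X)_{hom}$ are birational
invariants of smooth projective varieties. Starting from Clemens' theorem
that $\Griff_1$ of a very general quintic threefold has infinite rank
\cite{Cl}, he also obtained Lawson homology of infinite rank in other
degrees by taking products and blowups (\cite{Hu1}, \cite{Hu2}). These
classes are detected by Abel--Jacobi maps, which are built from
$H_{k+1}(X)$.

The homology of a smooth hypersurface below the middle degree is that of
projective space. One may ask how much of this Lefschetz theorem holds
for Lawson homology. Our main result says that for $p\geq1$ it fails in
every bidegree, by an infinite amount.

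\begin{Th}\label{main}
Let $2\leq k<n$. There is a smooth hypersurface $X\subset\PP^{n+1}$ such
that
$$\dim_{\QQ}L_pH_k(X)_{hom,\QQ}=\infty\qquad\mbox{for all }1\leq p\leq k/2.$$
More precisely, put $b=n-k+1$, and let $g(y_0,\dots,y_b)$ be a form of
degree $4b-2$ whose coefficients are algebraically independent over
$\QQ$. Let $e>0$ be even and $d=(4b-2)e$. Then the conclusion holds for
$$X:\quad x_1^d+\cdots+x_k^d=g(y_0^e,\dots,y_b^e)$$
and every $p$ with $1\leq p\leq k/2$ and $d\geq4(k-2p+1)$.
\end{Th}

Taking $k=2p$ and $e=2$ gives the following.

\begin{Cor}
For $1\leq p<n/2$ there is a smooth hypersurface $X\subset\PP^{n+1}$ of
degree $8(n-2p)+4$ with $\dim_{\QQ}\Griff_p(X)_{\QQ}=\infty$. In
particular, the birational invariant $\Griff_1$ has infinite rank on some
smooth hypersurface of each dimension $n\geq3$.
\end{Cor}

\begin{Rem}
The range in Theorem \ref{main} is expected to be optimal. For $p=0$ the
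cycle class map is an isomorphism by the Dold--Thom theorem. For $p=1$,
Suslin's conjecture (see \cite{FHW}) predicts that $\Phi_{1,k}$ is
injective for $k\geq n$. For any $p$, the hyperplane class annihilates
$L_pH_k(X)_{hom,\QQ}$ when $X$ is a hypersurface. So the hard Lefschetz
conjecture of Friedlander and Mazur \cite{FM} predicts that this group
vanishes for $k>n$. The conjectures on mixed motives predict the same for
$k=n$. These vanishing statements remain open, and we prove none of them.
\end{Rem}

\begin{Rem}
To our knowledge, the Griffiths group of a smooth hypersurface was known
to have infinite rank only in cases with $n=2p+1$, such as the quintic
threefold \cite{Cl} and the cubic sevenfold \cite{AC}. For $k\leq n-2$
the group $H_{k+1}(X)$ is that of $\PP^{n+1}$, so Abel--Jacobi maps do
not see our classes. Nori \cite{No} found the first nontorsion Griffiths
classes of this kind, on complete intersections of high degree. Albano
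and Collino \cite{AC} deduced from his theorem examples of infinite rank
on complete intersections in the cubic sevenfold.
\end{Rem}

Our second result concerns very general hypersurfaces. Let $F$ be the
variety of lines of $X$, and let $H_m(F,\QQ)_{van}$ be the kernel of the
map from $H_m(F,\QQ)$ to the homology of the Grassmannian.

\begin{Th}\label{second}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$,
where $n+2\leq d\leq2n-2$, and let $m=2n-1-d=\dim F$. The family of
lines induces an injection
$$H_m(F,\QQ)_{van}\hookrightarrow L_1H_{m+2}(X)_{hom,\QQ}.$$
\end{Th}

The lower bound on $d$ is sharp. For $d\leq n+1$ the hypersurface is
rationally connected, and all the groups $L_1H_k(X)_{hom,\QQ}$ vanish
\cite{Pe}.

Theorem \ref{main} has two further applications.

\begin{Cor}\label{ample}
Let $2\leq k<n$. Every smooth projective variety of dimension $n+1$
contains a smooth ample divisor $X$ such that $L_pH_k(X)$ has infinite
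rank for all $1\leq p\leq k/2$.
\end{Cor}

\begin{Cor}\label{ci}
For each $n\geq3$ there is a smooth complete intersection
$X\subset\PP^{2n-2}$ of dimension $n$ such that $L_pH_k(X)$ has infinite
rank for all $p\geq1$ and $2p\leq k<n$ simultaneously.
\end{Cor}

The main tool is a construction of linear forms on Lawson homology from
holomorphic forms on families of cycles, in the manner of Mumford
\cite{Mu}. The forms come from cycle classes with values in
differentials over a subfield of $\CC$, as in \cite{EP}. For $k=2p$ the
construction is a dual version of Voisin's infinitesimal invariant modulo
algebraic equivalence \cite{Vo3}, which builds on \cite{No}. We compute
it with Green's vanishing theorem \cite{Gr} and the vertical vector
fields of \cite{Vo1}. A related use of lines, for higher Chow groups of
hypersurfaces of degree $2n$, appears in \cite{Vo2}. Elliptic curves with
complex multiplication were used by Schoen \cite{Sc} to produce
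infinitely many cycles. Our passage from products to hypersurfaces
follows the inductive structure of Shioda and Katsura \cite{SK}.

\section{Some preliminaries on Lawson homology}

Correspondences modulo rational equivalence act on the Lawson homology
of smooth projective varieties. The action is compatible with composition
and with the cycle class maps (\cite{Pe}, \cite{HL}). In particular,
$\phi_*\phi^*=\deg\phi$ for a generically finite surjective morphism
$\phi$. We record two consequences.

\begin{Lemma}\label{quot}
Let $X$, $P$ and $\hat X$ be smooth and projective of pure dimension $n$,
with $P$ connected. Let a finite group $G$ act on $P$ and $\hat X$.
Suppose that $\phi:\hat X\to P$ is surjective and equivariant, and that
$\chi:\hat X\to X$ is invariant and is a $G$-torsor over an open set
$X^\circ$ with dense preimage. Then $\chi_*\phi^*$ embeds
$(L_1H_k(P)_{hom,\QQ})^G$ in $L_1H_k(X)_{hom,\QQ}$.
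\end{Lemma}

\begin{proof}
The correspondence $\chi^*\chi_*-\sum_{\gamma\in G}\gamma_*$ vanishes on
$\chi^{-1}(X^\circ)\times\hat X$. It is therefore supported on
$D\times\hat X$ for a divisor $D$. With rational coefficients its action
factors through the Gysin map
$L_1H_k(\hat X)\to L_0H_{k-2}(\tilde D)=H_{k-2}(\tilde D)$, where
$\tilde D$ is a resolution of $D$. So it annihilates homologically
trivial classes. If $\alpha$ is invariant and homologically trivial, then
$\phi_*\chi^*\chi_*\phi^*\alpha=|G|(\deg\phi)\alpha$.
\end{proof}

\begin{Lemma}\label{cone}
Let $X=\{f(z)=0\}$ be a smooth hypersurface of degree $d\geq2$, and let
$X'=\{f(z)+u^d+v^d=0\}$. Then $L_pH_k(X)_{hom}$ is a direct summand of
$L_{p+1}H_{k+2}(X')_{hom}$.
\end{Lemma}

\begin{proof}
Two distinct linear factors of $u^d+v^d$ cut out on $X'$ two cones
$J_1,J_2$ over $X$. Blowing up the vertices gives two $\PP^1$-bundles
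over $X$ mapping to $X'$, hence correspondences
$c_i:L_pH_k(X)\to L_{p+1}H_{k+2}(X')$. The cones meet transversally along
$X$, away from their vertices. Thus ${}^tc_2\circ c_1$ is the diagonal of
$X$.
\end{proof}

Now let $X$ be smooth and projective, and let $\cC=\cC_p(X)$ be the
monoid formed by the Chow varieties of effective $p$-cycles. Adding up
singular simplices in the group $\cZ_p(X)$ defines a map
$H_m(\cZ_p(X))\to\pi_m(\cZ_p(X))$, which is left inverse to the Hurewicz
map. By a \emph{family} we mean a morphism $f:W\to\cC$ with $W$ smooth
and projective. It induces
$$f_\#:H_m(W)\to H_m(\cZ_p(X))\to L_pH_{2p+m}(X).$$

\begin{Lemma}\label{pres}
Let $a:\cC\times\cC\to\cC$ be the addition. For $m\geq0$ there is an
exact sequence
$$H_m(\cC\times\cC,\QQ)\xrightarrow{\,a_*-pr_{1*}-pr_{2*}\,}H_m(\cC,\QQ)
\longrightarrow L_pH_{2p+m}(X)_{\QQ}\longrightarrow0.$$
\end{Lemma}

\begin{proof}
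Let $\varepsilon$ be the augmentation of the Pontryagin ring
$H_*(\cC,\QQ)$. By the K\"unneth formula, the projection to the cokernel
of $a_*-pr_{1*}-pr_{2*}$ is universal among linear maps $u$ satisfying
$$u(xy)=u(x)\varepsilon(y)+\varepsilon(x)u(y).$$
Such maps extend uniquely to the localization at $\pi_0(\cC)$. This
localization is $H_*(\cZ_p(X),\QQ)$, because $\cC\to\cZ_p(X)$ is a
homotopy-theoretic group completion (\cite{LF}, \cite{FG}). By the
Milnor--Moore theorem it is the tensor product of the group ring of
$\pi_0$ with the free graded commutative algebra on the higher rational
homotopy groups. So the universal map is the one onto
$\pi_*(\cZ_p(X))_{\QQ}$.
\end{proof}

An \emph{additive $m$-form} assigns to every family $f:W\to\cC$ a form
$\omega_f\in H^0(W,\Omega_W^m)$, in such a way that
$$\omega_{f\circ h}=h^*\omega_f,\qquad\omega_{f+f'}=\omega_f+\omega_{f'}$$
for all morphisms $h:W'\to W$ of smooth projective varieties and all
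families $f,f'$ on $W$.

\begin{Lemma}\label{additive}
An additive $m$-form canonically determines a homomorphism
$\lambda:L_pH_{2p+m}(X)\to\CC$ such that
$\lambda(f_\#\gamma)=\int_\gamma\omega_f$ for all families $f$ and all
$\gamma\in H_m(W)$.
\end{Lemma}

\begin{proof}
Let $T\to\cC$ be a morphism from a projective, possibly singular,
variety. Choose a proper hypercovering $W_\bullet\to T$ by smooth
projective varieties \cite{De}. The form on $W_0$ is closed, and its two
pullbacks to $W_1$ agree. So it defines a class in
$\mathbb H^m(W_\bullet,\Omega^{\geq m})$, hence a class $u_T$ in the
$m$-th step $\mathrm{Fil}^m$ of the Hodge filtration on $H^m(T,\CC)$.

For any smooth projective $W\to T$, the class $u_T$ pulls back to the
class of the given form on $W$. Indeed, this can be checked on a
resolution of $W\times_TW_0$. This property characterizes $u_T$ inside
$\mathrm{Fil}^m$. For the kernel of $H^m(T)\to H^m(W_0)$ has only Hodge
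types $(r,s)$ with $r,s\geq0$ and $r+s<m$, so it meets $\mathrm{Fil}^m$
trivially.

We obtain $u\in H^m(\cC,\CC)$. The characterization, applied to the
components of $\cC\times\cC$, gives $a^*u=pr_1^*u+pr_2^*u$. By Lemma
\ref{pres}, $u$ descends to the required $\lambda$.
\end{proof}

To produce additive forms, fix an algebraically closed subfield
$\FF\subset\CC$ over which $\CC$ has finite transcendence degree $\beta$.
Put $A=\Omega^1_{\CC/\FF}$, a complex vector space of dimension $\beta$,
and fix a generator of $\ext^\beta A$. For every smooth complex variety
$W$ there is a functorial exact sequence of vector bundles
\begin{equation}\label{cot}
0\to A\otimes\cO_W\to\Omega^1_{W/\FF}\to\Omega^1_W\to0.
\end{equation}
The dual of $\Omega^1_{W/\FF}$ is the sheaf $T_{W/\FF}$ of $\FF$-linear
derivations of $\cO_W$.

Any finite diagram of smooth complex varieties is the geometric generic
fibre of a diagram of smooth families over a smooth $\FF$-variety of
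dimension $\beta$. In these terms $\Omega^1_{W/\FF}$ is the restriction
of the cotangent bundle of the total space. Hence the usual formalism of
Hodge cohomology of smooth $\FF$-varieties (see \cite[\S\S2--3]{CR})
applies to the groups $H^i(W,\Omega^r_{W/\FF})$. There are pullbacks,
proper pushforwards, a projection formula, and cycle classes compatible
with these operations. Pushforward along a smooth projective morphism
commutes with base change.

\begin{Prop}\label{forms}
Let $\zeta\in H^p(X,\Omega^{\beta+p+m}_{X/\FF})$, and suppose that
$\theta\wedge\zeta=0$ for every $\theta\in A$. Then $\zeta$ defines an
additive $m$-form, and hence a homomorphism
$$\lambda_\zeta:L_pH_{2p+m}(X)\to\CC.$$
An automorphism of $X$ that fixes $\zeta$ also fixes $\lambda_\zeta$.
\end{Prop}

\begin{proof}
Let $n=\dim X$. A family $f:W\to\cC$ gives a cycle $\Gamma_f$ of
codimension $n-p$ on $W\times X$. Put
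$$\omega_f=pr_{W*}\big([\Gamma_f]\cup pr_X^*\zeta\big)\in
H^0(W,\Omega^{\beta+m}_{W/\FF}).$$
This is additive in $f$. It commutes with pullback by $h:W'\to W$, since
$\Gamma_{f\circ h}=(h\times1)^*\Gamma_f$ in the Chow group. By the
projection formula, $\theta\wedge\omega_f=0$ for all $\theta\in A$. By
(\ref{cot}), the subsheaf of $\Omega^{\beta+m}_{W/\FF}$ annihilated by
$A$ is $\ext^\beta A\otimes\Omega^m_W=\Omega^m_W$. So $\omega_f$ is an
ordinary holomorphic $m$-form, and Lemma \ref{additive} applies. The
construction is natural in $X$, which gives the last assertion.
\end{proof}

For $m=0$ the point is that $\omega_f$ is a regular function on a
projective variety, so it is locally constant.

We shall evaluate these forms for $p=1$. Put $j=\dim X-1-m$. Contraction
identifies
$$\Omega^{\beta+1+m}_{X/\FF}=\ext^jT_{X/\FF}\otimes K_X.$$
Let $C\to X$ be an immersion of a smooth projective curve, not
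necessarily injective, with normal bundle $N$. By (\ref{cot}) we have
$N=(T_{X/\FF}|_C)/T_{C/\FF}$. Let $\nu:T_{X/\FF}|_C\to N$ be the quotient
map.

\begin{Lemma}\label{formula}
Suppose that $f$ is given by a smooth projective family of curves
$\rho:\mathcal U\to W$ and a morphism $\psi:\mathcal U\to X$ which is an
immersion on each fibre. Let $C$ be the fibre over $w$. Let
$v_1,\dots,v_m\in T_wW$ have images $\bar v_i\in H^0(C,N)$. Then
$$\omega_f(v_1,\dots,v_m)=\pm\,(\ext^j\nu)(\zeta|_C)\wedge\bar v_1\wedge
\cdots\wedge\bar v_m$$
in $H^1(C,\det N\otimes K_X|_C)=H^1(C,K_C)=\CC$.
\end{Lemma}

\begin{proof}
The projection formula gives $\omega_f=\pm\rho_*\psi^*\zeta$. The point
$w:\mathrm{Spec}\,\CC\to W$ embeds $A^*$ in $T_{W/\FF}|_w$. We must
evaluate $\rho_*\psi^*\zeta$ on a basis of $A^*$ together with the $v_i$.
To do so, lift these vectors locally along $C$, contract $\psi^*\zeta$
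with the lifts, restrict to $T_C$, and take the trace. The lifts of $A^*$
and $T_C$ together span $T_{C/\FF}$. After a top form on $T_{X/\FF}|_C$
is contracted with a basis of $T_{C/\FF}$, it is a top form on the
quotient $N$. This gives the formula.
\end{proof}

\section{Lawson homology for very general hypersurfaces}

In this section we construct classes $\zeta$ from syzygies and prove
Theorem \ref{second}. The two lemmas are used again for the main theorem.

Let $\PP$ be a projective space of dimension at least two, and let $V$ be
its space of linear forms. For $d\geq2$ define the vector bundle $M$ by
$$0\to M\to S^dV\otimes\cO_{\PP}\to\cO_{\PP}(d)\to0.$$
Let $g\in S^dV$ have algebraically independent coefficients. Choose an
algebraically closed subfield $\FF\subset\CC$ over which these
coefficients form a transcendence basis of $\CC$. The map
$\partial\mapsto\partial g$, where $\partial$ acts on coefficients,
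identifies $A^*=\mathrm{Der}_{\FF}(\CC)$ with $S^dV$.

Let $\pi:Y\to\PP$ be either the hypersurface $g=0$ or, for $d$ even, the
double cover $w^2=g$. A local section of $\pi^*M$ is a sum
$\sum u_i\partial_i$, with $u_i\in\cO_Y$ and $\partial_i\in A^*$, such
that $\sum u_i\partial_ig=0$. Let it act on coefficients and annihilate
the coordinates. It then annihilates the equation of $Y$, so it is a
derivation of $\cO_Y$. This defines a map
\begin{equation}\label{vertical}
\pi^*M\to T_{Y/\FF}
\end{equation}
lifting the inclusion $\pi^*M\subset A^*\otimes\cO_Y$.

Suppose that $K_Y\cong\pi^*\cO(j-2)$ with $2\leq j\leq\dim Y$, and put
$$H=H^1(\PP,(\ext^jM)(j-2)).$$
By (\ref{vertical}), each $\xi\in H$ gives a class
$$\zeta_\xi\in H^1(Y,\ext^jT_{Y/\FF}\otimes K_Y)
=H^1(Y,\Omega_{Y/\FF}^{\beta+\dim Y-j}).$$

\begin{Lemma}\label{killed}
We have $\theta\wedge\zeta_\xi=0$ for all $\theta\in A$ and $\xi\in H$.
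\end{Lemma}

\begin{proof}
Up to sign, $\theta\wedge\zeta_\xi$ is the image of the contraction of
$\xi$ with $\theta$. This contraction lies in
$H^1(\PP,(\ext^{j-1}M)(j-2))$, which vanishes by Green's argument
\cite{Gr}. Namely, the defining sequence shows that $M$ is $1$-regular.
So $M^{\otimes(j-1)}$ and its direct summand $\ext^{j-1}M$ are
$(j-1)$-regular.
\end{proof}

\begin{Lemma}\label{lines}
Let $\ell\neq\ell'$ be lines in $\PP$, and let
$\nu:M|_\ell\to\cO_\ell(-1)^{\oplus j}$ be surjective. There is a class
$\xi\in H$ such that $\xi|_{\ell'}=0$ and
$$(\ext^j\nu)(\xi|_\ell)\neq0\quad\mbox{in }H^1(\ell,\cO(-2)).$$
\end{Lemma}

\begin{proof}
Choose $x,y\in V$ which restrict to coordinates on $\ell$, with
$x|_{\ell'}=0$. Let $U$ be their span, and put
$$Q=\ker(V\otimes\cO_{\PP}\to\cO_{\PP}(1)),\qquad
Q_\ell=\ker(U\otimes\cO_\ell\to\cO_\ell(1))\cong\cO_\ell(-1).$$
Consider the exact sequence
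$$0\to(S^jQ)(j-2)\to S^jV\otimes\cO(j-2)\to S^{j-1}V\otimes\cO(j-1)\to0.$$
Let $\epsilon\in H^1(\PP,(S^jQ)(j-2))$ be the coboundary of the section
$y^{j-1}\otimes x^{j-1}$. This section vanishes on $\ell'$, so
$\epsilon|_{\ell'}=0$.

The restriction $\epsilon|_\ell$ is the image of the coboundary
$\epsilon_\ell\in H^1(\ell,Q_\ell^{\otimes j}(j-2))$ formed in the same
way with $U$ in place of $V$. The $SL(U)$-invariant pairing on $S^{j-1}U$
is nonzero on $y^{j-1}\otimes x^{j-1}$. It vanishes on the image of
$S^jU\otimes S^{j-2}U$, since that representation has no invariant linear
form. Hence $\epsilon_\ell\neq0$.

The bundle $M|_\ell$ is the direct sum of $S^{d-1}U\otimes Q_\ell$ and
the trivial bundle of forms vanishing on $\ell$. The map $\nu$ is zero on
the trivial summand. So there are $\alpha_1,\dots,\alpha_j\in S^{d-1}U$
such that $\nu$ maps $\bigoplus\alpha_iQ_\ell$ isomorphically onto
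$\cO_\ell(-1)^{\oplus j}$. Let $\xi$ be the image of $\epsilon$ under
$$S^jQ\subset Q^{\otimes j}\to\ext^jM,\qquad
q_1\otimes\cdots\otimes q_j\mapsto\alpha_1q_1\wedge\cdots\wedge\alpha_jq_j.$$
Followed by $\ext^j\nu$, this map is an isomorphism on
$Q_\ell^{\otimes j}$. Thus $\xi$ has both properties.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{second}:}

\medskip
Take $Y=X=\{g=0\}$ and $j=d-n=n-1-m$. By Lemma \ref{killed} and
Proposition \ref{forms}, each $\xi\in H$ gives an additive $m$-form. Let
$\Gr$ be the Grassmannian of lines in $\PP^{n+1}$. The variety $F$ is
nonempty and smooth of dimension $m\geq1$ \cite[V.4.3]{Ko}. Let
$f:F\to\cC_1(X)$ be the family of lines.

If $\gamma\in H_m(F,\QQ)_{van}$, then $f_\#\gamma$ maps to zero in
$L_1H_{m+2}(\PP^{n+1})_{\QQ}$. Since $m+2<n$, the Lefschetz theorem shows
that $f_\#\gamma$ is homologically trivial on $X$. Let $R$ be the kernel
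of $f_\#$ on $H_m(F,\QQ)_{van}$. We prove $R=0$ in three steps.

\medskip
\noindent\textbf{Step 1:} $R\neq H_m(F,\QQ)_{van}$.

\medskip
After permuting coordinates, write a line $\ell\subset X$ as
$y_i=\ell_i(y_0,y_1)$ for $2\leq i\leq n+1$. Its normal bundle is
$$N=\ker\big(\cO_\ell(1)^{\oplus n}\xrightarrow{(g_i)}\cO_\ell(d)\big),
\qquad g_i=(\partial g/\partial y_i)|_\ell.$$
Applying $\partial\in A^*$ to the identity $g|_\ell=0$ gives
$(\partial g)|_\ell=-\sum g_i\,\partial\ell_i$. So the map
$$\tau:S^dV=A^*\to H^0(\cO_\ell(1))^{\oplus n},\qquad
\partial\mapsto-(\partial\ell_i)_i,$$
lifts the surjective restriction map $S^dV\to H^0(\cO_\ell(d))$. It
follows that $H^1(N)=0$, and that $\tau$ is surjective modulo $H^0(N)$.
The map $M|_\ell\to N$ induced by $\tau$ is the composite of
(\ref{vertical}) and $\nu$.

The variety of pairs consisting of a line and a form vanishing on it is
irreducible. Since $n\leq d$, the $g_i$ are linearly independent on a
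dense open subset of it. So we may choose $\ell\subset X$ with
$H^0(N(-1))=0$. Then $N\cong\cO^{\oplus m}\oplus\cO(-1)^{\oplus j}$.

As $\cO(1)$ is globally generated, $\tau$ gives a surjection from
$S^dV\otimes\cO_\ell$ onto
$\cO_\ell(1)^{\oplus n}/(H^0(N)\otimes\cO_\ell)$. Taking the kernels of
the maps to $\cO_\ell(d)$, we see that
$$M|_\ell\to N/(H^0(N)\otimes\cO_\ell)\cong\cO_\ell(-1)^{\oplus j}$$
is surjective. By Lemmas \ref{lines} and \ref{formula}, some $\xi$ gives
a form $\omega_f\in H^0(F,\Omega^m_F)$ that is nonzero at $\ell$. Its
class has type $(m,0)$ with $m\geq1$, so it does not come from $\Gr$.
Hence $\lambda_{\zeta_\xi}(f_\#\gamma)=\int_\gamma\omega_f$ is nonzero
for some $\gamma\in H_m(F,\QQ)_{van}$.

\medskip
\noindent\textbf{Step 2:} $R$ is stable under monodromy.

\medskip
By Lemma \ref{pres}, $R$ is the union of the subspaces $R_s$ defined by
using only Chow varieties of cycles of degree at most $s$. As $g$ varies,
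these Chow varieties are the fibres of a projective morphism. So their
homology groups, and those of their products, form local systems over a
dense Zariski open set $B_s\subset S^dV$. The spaces $R_s$ form a local
subsystem there. A very general $g$ lies in every $B_s$, and shrinking a
Zariski open set does not change the monodromy group.

\medskip
\noindent\textbf{Step 3:} The monodromy action on $H_m(F,\QQ)_{van}$ is
irreducible.

\medskip
Let $\Sigma$ be the variety of pairs $(\ell,[\varphi])$ with
$0\neq\varphi\in S^d\hat\ell$, where $\hat\ell\subset V^*$ is the plane
corresponding to $\ell\in\Gr$. It is smooth of dimension $2n+d$. The map
$\sigma(\ell,[\varphi])=[\varphi]$ is injective away from the Veronese
variety of $d$-th powers, and over that variety its fibres are $\PP^n$.
The Veronese variety has codimension $n+d-1>2n$ in $\sigma(\Sigma)$. So
$\sigma$ is small, and $R\sigma_*\QQ[2n+d]$ is a simple perverse sheaf.

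The Radon transform is an equivalence on perverse sheaves modulo constant
ones \cite{Br}. Let $\Sigma_g$ be the preimage of the hyperplane defined
by $g$. It follows that the local system formed by the groups
$H^*(\Sigma_g,\QQ)$, for general $g$, has at most one nonconstant
composition factor. The fibres of $\Sigma_g\to\Gr$ are $\PP^d$ over $F$
and $\PP^{d-1}$ elsewhere. So there is a long exact sequence
$$\cdots\to\bigoplus_{i=0}^{d-1}H^{r-2i}(\Gr)\to H^r(\Sigma_g)\to
H^{r-2d}(F)\to\cdots,$$
and $H^m(F,\QQ)$ also has at most one nonconstant composition factor.

By Deligne's theorems \cite{De}, $H^m(F,\QQ)$ is semisimple, and its
invariants come from the total space of the family of all $F$. That space
is a projective bundle over $\Gr$, so the invariants are the image of
$H^m(\Gr,\QQ)$. The quotient by this image is therefore irreducible, and
its dual is $H_m(F,\QQ)_{van}$.

The three steps give $R=0$.
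\hfill$\Box$

\section{The proof of the main theorem}

We use the notation of Theorem \ref{main} and put $c=2b-1$, so that $g$
has degree $2c$. We apply Section 3 on $\PP^b$, with $2c$ in place of
$d$, to the double cover
$$\pi:Y=\{w^2=g(y)\}\to\PP^b.$$
Here $K_Y\cong\pi^*\cO(b-2)$, so $j=b$ and
$\zeta_\xi\in H^1(Y,\Omega^\beta_{Y/\FF})$. This isomorphism is given by
multiplication by $w^{-1}\sum(-1)^iy_i\,dy_0\cdots\widehat{dy_i}\cdots dy_b$.
Hence the involution $w\mapsto-w$ sends $\zeta_\xi$ to $-\zeta_\xi$.

Let $E$ be the elliptic curve $v^2=z^4+1$, which is isomorphic to
$\CC/\ZZ[\sqrt{-1}]$. It is defined over $\bar\QQ\subset\FF$, so
$\omega_E=dz/v$ is a global section of $\Omega^1_{E/\FF}$. By Lemma
\ref{killed}, the class
$$\omega_E\wedge\zeta_\xi\in H^1(E\times Y,\Omega^{\beta+1}_{E\times Y/\FF})$$
satisfies the hypothesis of Proposition \ref{forms}, with $p=1$ and
$m=0$. We first find curves on which to evaluate it.

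\begin{Lemma}\label{exist}
Let $q(s,t)$ be a binary quartic over $\bar\QQ$ with distinct roots.
There are linear forms $\ell_0,\dots,\ell_b$ in $s,t$, parametrizing a
line $\ell\subset\PP^b$, and a form $h\neq0$ of degree $c-2$, such that
\begin{equation}\label{contact}
g(\ell_0,\dots,\ell_b)=q\,h^2.
\end{equation}
\end{Lemma}

\begin{proof}
The equations (\ref{contact}) in $(g,\ell,h)$ are defined over
$\bar\QQ$, and our $g$ is generic over $\bar\QQ$. So it suffices to find
one solution, for any form $g$, at which the differential
\begin{equation}\label{diff}
(\dot\ell,\dot h)\mapsto\sum_{i=0}^bg_i\dot\ell_i-2qh\dot h,
\qquad g_i=(\partial g/\partial y_i)(\ell_0,\dots,\ell_b),
\end{equation}
maps onto the binary forms of degree $2c$.

Choose $h$ so that $qh$ has $c+2=2b+1$ distinct roots. Set aside three
roots of $q$, and divide the other $2b-2$ roots of $qh$ into pairs
indexed by $i=2,\dots,b$. Since $2c-1\geq2b$, there is a binary form
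$g_i$ of degree $2c-1$ which is nonzero on the $i$-th pair and vanishes
at all other roots of $qh$. Take
$$\ell=(s,t,0,\dots,0),\qquad
g=(qh^2)(y_0,y_1)+\sum_{i=2}^by_i\,g_i(y_0,y_1).$$
The terms $qh\dot h$ give all forms vanishing at the roots of $qh$. The
terms $g_i\dot\ell_i$, for $i\geq2$, give arbitrary values on the $i$-th
pair and zero at the other roots. At a root of $q$, the value of
$g_0\dot\ell_0+g_1\dot\ell_1$ is a nonzero multiple of the value of the
vector field $\dot\ell_0\partial_s+\dot\ell_1\partial_t$ on $\PP^1$. Such
a vector field takes arbitrary values at three points. So (\ref{diff}) is
surjective.
\end{proof}

Given a solution of (\ref{contact}), let $C$ be the genus one curve
$r^2=q(s,t)$, with its double cover $\rho:C\to\ell$. Define
$$\psi:C\to Y,\qquad(s,t,r)\mapsto(\ell_0,\dots,\ell_b,rh).$$
Suppose that there is a nonconstant morphism $\varphi:C\to E$ over
$\bar\QQ$. It is \'etale, so $(\varphi,\psi):C\to E\times Y$ is an
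immersion with normal bundle $\psi^*T_Y$. Define a linear form $\delta$
on $H$ by
$$\delta(\xi)=\lambda_{\omega_E\wedge\zeta_\xi}\big((\varphi,\psi)_*[C]\big).$$
For a line $\ell'\subset\PP^b$, let $H_{\ell'}\subset H$ be the kernel of
restriction to $\ell'$. The next lemma says that $\delta$ determines the
line $\ell$.

\begin{Lemma}\label{recover}
The form $\delta$ vanishes on $H_{\ell'}$ if and only if $\ell'=\ell$.
\end{Lemma}

\begin{proof}
Let $\cN$ be the middle homology of the complex on $\ell$
\begin{equation}\label{monad}
\cO\xrightarrow{(\ell_i,\,ch)}\cO(1)^{\oplus(b+1)}\oplus\cO(c-2)
\xrightarrow{(g_i,\,-2qh)}\cO(2c).
\end{equation}
The first map vanishes nowhere. The second is surjective because
$\{g=0\}$ is smooth. So $\cN$ is a vector bundle of rank $b$ and degree
$b-1-c=-b$.

The Euler sequence presents $\psi^*T_Y$ as the homology of the analogous
complex on $C$, with $\cO(c)$ as last summand and with maps
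$(\ell_i,crh)$ and $(g_i,-2rh)$. Multiplication by $r$ on the last
summand therefore defines a map $\rho^*\cN\to\psi^*T_Y$, whose
determinant is $r$.

Apply $\partial\in A^*$ to (\ref{contact}). Since $\partial q=0$, the map
$$\tau:S^{2c}V=A^*\to H^0\big(\cO(1)^{\oplus(b+1)}\oplus\cO(c-2)\big),
\qquad\partial\mapsto-(\partial\ell_i,\partial h),$$
lifts the surjective restriction map $S^{2c}V\to H^0(\cO_\ell(2c))$. Thus
the second map of (\ref{monad}) is surjective on global sections, and
$H^1(\cN)=0$. By its rank and degree, $\cN\cong\cO(-1)^{\oplus b}$. Now
$H^0(\cN)=0$, so $\tau$ is surjective modulo the section $(\ell_i,ch)$.
The middle term of (\ref{monad}) is globally generated. Taking the
kernels of the maps to $\cO(2c)$, we conclude that $\tau$ induces a
surjection
$$\nu_0:M|_\ell\to\cN\cong\cO(-1)^{\oplus b}.$$

We compare $\nu_0$ with the map $\nu$ of Lemma \ref{formula}. The curve
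$C$ and the morphism $\varphi$ are defined over $\FF$. So
$\partial\in A^*$ acts on $\cO_C$ through coefficients, and its image in
$T_{E\times Y/\FF}|_C$ annihilates the coordinates of $E$. This image
sends $y_i$ to $\partial\ell_i$ and $w$ to $r\,\partial h$. Subtracting
such images from a section of (\ref{vertical}), we find that the
restriction of $\nu$ to $\rho^*(M|_\ell)$ is the composite
$$\rho^*(M|_\ell)\xrightarrow{\rho^*\nu_0}\rho^*\cN\to\psi^*T_Y.$$
By Lemma \ref{formula}, $\pm\delta(\xi)$ is therefore the image of
$(\ext^b\nu_0)(\xi|_\ell)$ under
$$H^1(\ell,\cO(-2))\xrightarrow{\ r\ }H^1(C,\cO_C)
\xrightarrow{\varphi^*\omega_E}H^1(C,K_C)=\CC.$$
Both arrows are isomorphisms, the first because
$\rho_*\cO_C=\cO\oplus r\,\cO(-2)$. So $\delta$ vanishes on $H_\ell$. By
Lemma \ref{lines} it vanishes on no other $H_{\ell'}$.
\end{proof}

For each integer $a\geq1$, choose a quartic $q_a$ over $\bar\QQ$ whose
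curve $C_a$ is isomorphic to $\CC/(\ZZ+a\sqrt{-1}\,\ZZ)$. Choose an
isogeny $\varphi_a:C_a\to E$ over $\bar\QQ$ and a solution of
(\ref{contact}). We obtain a line $\ell^{(a)}$, a one-cycle $\Gamma_a$ on
$E\times Y$, and a linear form $\delta_a$ on $H$.

\begin{Prop}\label{infinite}
There is a class $\xi\in H$ such that the numbers $\delta_a(\xi)$,
$a\geq1$, span an infinite dimensional $\QQ$-subspace of $\CC$.
\end{Prop}

\begin{proof}
The bundle $M$ is defined over $\QQ$, so $H$ has a finite basis of
classes defined over $\QQ$. Suppose that the assertion fails for each of
them. Then all the $\delta_a$ are defined over one finitely generated
field $\mathbb L\subset\CC$. We may assume that $\mathbb L$ contains the
coefficients of $g$.

Let $\sigma\in\mathrm{Aut}(\CC/\mathbb L)$. It acts semilinearly on $H$,
preserves $\ker\delta_a$, and carries $H_{\ell^{(a)}}$ to
$H_{\sigma\ell^{(a)}}$. Lemma \ref{recover} gives
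$\sigma\ell^{(a)}=\ell^{(a)}$. So $\sigma$ preserves the set of four
points of $\ell^{(a)}$ where $g$ vanishes to odd order. Hence it fixes
the $j$-invariant of $C_a$.

It follows that all these $j$-invariants lie in the number field
$\mathbb L\cap\bar\QQ$. But the degree over $\QQ$ of the $j$-invariant of
$C_a$ is the class number of the order $\ZZ+a\sqrt{-1}\,\ZZ$, which is
unbounded. This is a contradiction.
\end{proof}

The hypersurface $X$ of Theorem \ref{main} is smooth. Indeed, $\{g=0\}$
meets every coordinate subspace transversally, so
$g(y_0^e,\dots,y_b^e)$ is a nonsingular form. Note also that $4$ divides
$d$. We treat $p=1$ first.

\medskip
\noindent\textbf{Proof of the main theorem ($p=1$):}

\medskip
Put $m=k-2$, so that $n=m+b+1$ and $d/4\geq m+1$. For $m\geq1$, let $Z$
be the smooth fourfold cyclic cover of $\PP^m$ given by
$$u^4=x_1^d+\cdots+x_{m+1}^d.$$
It carries the nonzero holomorphic $m$-form
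$$\eta=\frac{x_1^{d/4-m-1}}{u}\sum_i(-1)^ix_i\,
dx_1\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_{m+1}.$$
Let $G=\mu_4\times\mu_2$. For $m=0$, let $Z$ be a point, put
$u=x_1^{d/4}$ and $\eta=1$, and let $G=\{1\}\times\mu_2$. In both cases
$(\kappa,\varepsilon)\in G$ acts on $P=E\times Y\times Z$ by
$$u\mapsto\kappa u,\qquad w\mapsto\varepsilon w,\qquad
(z,v)\mapsto(\kappa^{-1}z,\ \varepsilon\kappa^{-2}v).$$

\noindent\textbf{Step A:} $(L_1H_k(P)_{hom,\QQ})^G$ is infinite
dimensional.

\medskip
Both $Z$ and $\eta$ are defined over $\FF$. With $\xi$ as in Proposition
\ref{infinite}, form
$$\zeta=\omega_E\wedge\zeta_\xi\wedge\eta\in
H^1(P,\Omega^{\beta+1+m}_{P/\FF}).$$
This class is annihilated by $A$. The element $(\kappa,\varepsilon)$
multiplies its three factors by $\kappa\varepsilon$, $\varepsilon$ and
$\kappa^{-1}$. So $\zeta$ is invariant, and Proposition \ref{forms} gives
a $G$-invariant homomorphism $\lambda_\zeta:L_1H_k(P)\to\CC$.

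Let $f_a:Z\to\cC_1(P)$ be the family $x\mapsto\Gamma_a\times\{x\}$. By
the projection formula, $\omega_{f_a}=\pm\delta_a(\xi)\,\eta$. Choose
$\gamma\in H_m(Z)$ with $\int_\gamma\eta\neq0$. Then
$$\lambda_\zeta(f_{a\#}\gamma)=\pm\,\delta_a(\xi)\int_\gamma\eta.$$
These numbers span an infinite dimensional $\QQ$-vector space, and they
do not change when the classes are averaged over $G$. So
$(L_1H_k(P)_{\QQ})^G$ is infinite dimensional. The homologically trivial
classes have finite codimension in it.

\medskip
\noindent\textbf{Step B:} This space embeds in $L_1H_k(X)_{hom,\QQ}$.

\medskip
Adjoin to the coordinates of $X$ a square root $w$ of
$g(y_0^e,\dots,y_b^e)$ and, if $m\geq1$, a fourth root $u$ of
$x_1^d+\cdots+x_{k-1}^d$. This gives a $G$-torsor over a dense open
subset of $X$. On it we have $w^2=x_k^d+u^4$. So it maps equivariantly to
$P$ by
$$(x,y,u,w)\mapsto\Big(\big(x_k^{d/4}/u,\ w/u^2\big),\
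[y_0^e:\cdots:y_b^e:w],\ [x_1:\cdots:x_{k-1}:u]\Big).$$
This map is dominant. Given a general point of $P$, rescale the
coordinates on $Y$ so that $w=vu^2$, extract $e$-th roots to get the
$y_i$, and solve $x_k^{d/4}=zu$.

By equivariant resolution, the torsor has a smooth projective
compactification $\hat X$ on which $G$ acts and the maps to $P$ and $X$
are morphisms. Lemma \ref{quot} gives the embedding.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of the main theorem ($p>1$):}

\medskip
Put $k_0=k-2p+2$, and let $X_0$ be the hypersurface
$$x_1^d+\cdots+x_{k_0}^d=g(y_0^e,\dots,y_b^e).$$
We have $k_0\geq2$ and $d\geq4(k_0-1)$. By the case $p=1$, the group
$L_1H_{k_0}(X_0)_{hom}$ has infinite rank. Applying Lemma \ref{cone}
$p-1$ times, we find it as a direct summand of $L_pH_k(X)_{hom}$.

Finally, if $e$ is chosen so that $d\geq4(k-1)$, the same $X$ serves for
all $1\leq p\leq k/2$.
\hfill$\Box$

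\medskip
\noindent\textbf{Proof of Corollaries \ref{ample} and \ref{ci}:}

\medskip
Pullback along a finite surjective morphism of smooth projective
varieties is injective on rational Lawson homology. So it suffices to
find smooth finite covers of the hypersurfaces of Theorem \ref{main}.

For Corollary \ref{ample}, map the given variety finitely onto
$\PP^{n+1}$, and take the preimage of a general translate of the
hypersurface. It is ample, and it is smooth by Kleiman's transversality
theorem.

For Corollary \ref{ci}, take one hypersurface $X_k$ for each
$2\leq k<n$. Write its equation as $f_k(z_0,\dots,z_n,t_k)=0$ with $f_k$
monic in $t_k$, so that $X_k$ is finite over $\PP^n$. After a general
linear substitution in $z$ for each $k$, the fibre product of the $X_k$
over $\PP^n$ is smooth, again by Kleiman's theorem. It is the complete
intersection $f_2=\cdots=f_{n-1}=0$ in $\PP^{2n-2}$, and it is finite
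over every $X_k$.
\hfill$\Box$

\end{document}
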